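\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]

\title{Short Proofs for Games and Ramsey Properties\\ of Tall $F_\sigma$ Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelayo-G\'omez answered a question of Zapletal by constructing a tall $F_\sigma$ ideal $\mathcal{PC}$ whose cut-and-choose game is won by player II. We give a short proof of this theorem, for the same ideal. The partition theorem behind the original strategy, which was proved by transfinite recursion, is replaced by the fact that a union of two nowhere dense sets is nowhere dense. We also obtain his relation $\omega\to(\mathcal{ED}_m^+)^2_{m+1}$ directly from Ramsey's theorem and the pigeonhole principle.
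\end{abstract}

\section*{Introduction}

This note is about two constructions of ideals on $\omega$ due to Pelayo-G\'omez \cite{pg}. All ideals are proper and contain the finite sets. The sets outside an ideal $\mathcal I$ are called \emph{positive}, and they form the family $\mathcal I^+$. We call $\mathcal I$ \emph{tall} when each infinite subset of $\omega$ has an infinite subset in $\mathcal I$. Topological terms for families of sets refer to the product topology on $\mathcal P(\omega)=2^\omega$. The ideal \emph{generated} by a family consists of the sets covered by finitely many of its members.

The main theorem of \cite{pg} says that \emph{there is a tall $F_\sigma$ ideal, namely $\mathcal{PC}$, for which player II wins the cut-and-choose game}. Its proof depends on a theory of major and dominant sets, which also supports the Ramsey theorem for the ideals $\mathcal{ED}_m$ in the same paper. We know of no other proofs of these results in the literature. We prove both without that theory. The other topics of \cite{pg} are not treated here, and we cite the paper with the numbering of its arXiv version.

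\paragraph{Section 1 (The game).}
Player II wins by choosing points that branch widely at deep nodes of a tree of partitions. In \cite{pg} she always passes from a node to one of its children. To make this possible, it is shown that dominance survives every cut \cite[Propositions 1.5 and 1.6]{pg}. That takes a transfinite labeling of the tree, a diagonal construction of major sets, and a case analysis on the label of the root.

Our observation is that she may skip levels. She can then work with density instead of dominance, and the required partition property takes three lines (Lemma~\ref{lem:cut}). The ideal, the division of the play into stages, the final count, and the proof of tallness are those of \cite{pg}. The new ingredient is the invariant. This section uses no outside result.

\paragraph{Section 2 (Colorings of pairs).}
Hru\v{s}\'ak, Meza-Alc\'antara, Th\"ummel, and Uzc\'ategui \cite{hmtu} found a tall $F_\sigma$ ideal that has positive homogeneous sets for two colors but not for three. The ideals $\mathcal{ED}_m$ of \cite{pg} separate $m+1$ colors from $m+2$. The positive half is proved there by a simultaneous induction on two partition relations, using dominant sets, several isomorphism lemmas, and two theorems of \cite{hmtu}. We replace this by a count: there are $m+2$ types of pairs, so two types receive the same color.

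\section{The Cut and Choose Game}

\begin{deff}
The game $G_1(\mathcal I)$ has rounds $k\in\omega$ and a \emph{current piece}, which is initially $\omega$. In round $k$, player I cuts the current piece into two parts. Player II selects one of them as the new current piece and picks a point $x_k$ in it. She wins if the \emph{outcome} $\{x_k:k\in\omega\}$ is $\mathcal I$-positive.
\end{deff}

Throughout, $\langle A_s:s\in\omega^{<\omega}\rangle$ is any family of infinite sets such that $A_\emptyset=\omega$, each $A_s$ is the disjoint union of the sets $A_{s^\frown n}$, and any two points lie in different blocks of some level. Here the \emph{blocks of level $k$} are the sets $A_s$ with $|s|=k$. For example, list a countable dense subset of $\omega^\omega$ without repetitions as $\{z_a:a\in\omega\}$ and let $A_s=\{a:s\subseteq z_a\}$.

\begin{deff}[\cite{pg}]
For $X\subseteq\omega$ and $s\in\omega^{<\omega}$, let
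\[
d_X(s)=|\{n:X\cap A_{s^\frown n}\ne\emptyset\}|.
\]
Call $X$ \emph{thin} if $d_X(s)\le|s|+1$ for all $s$. Call $X$ a \emph{selector at $s$} if $X\subseteq A_s$ and $X$ has at most one point in each $A_{s^\frown n}$. The thin sets and the selectors at all nodes generate $\mathcal{PC}$.
\end{deff}

The selectors in \cite{pg} have exactly one point in each $A_{s^\frown n}$. Ours are their subsets, so the ideal is the same.

\begin{deff}\label{def:dense}
A set $D\subseteq\omega$ is \emph{dense below $t$} if it meets $A_u$ for every $u\supseteq t$. Put
\[
N_s(D)=\{n:D\text{ is dense below some }t\supseteq s^\frown n\}.
\]
\end{deff}

Note that $D$ meets $A_{s^\frown n}$ whenever $n\in N_s(D)$. The next lemma is the classical fact that nowhere dense sets are closed under finite unions, applied inside each $A_{s^\frown n}$.

\begin{lema}\label{lem:cut}
$N_s(D_0\cup D_1)\subseteq N_s(D_0)\cup N_s(D_1)$.
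\end{lema}
\begin{proof}
Let $D_0\cup D_1$ be dense below $t\supseteq s^\frown n$. If $D_0$ is dense below $t$, then $n\in N_s(D_0)$. Otherwise $D_0$ misses $A_u$ for some $u\supseteq t$. Then $D_1$ is dense below $u$, so $n\in N_s(D_1)$.
\end{proof}

\begin{teo}[{\cite[Theorem 1.1]{pg}}]\label{thm:main}
Player II wins $G_1(\mathcal{PC})$.
\end{teo}
\begin{proof}
Write $D$ for the current piece. The play is divided into stages. Each stage starts with a node $s$ below which $D$ is dense, so that $N_s(D)=\omega$. The first stage starts with $s=\emptyset$.

The stage at $s$ lasts $(|s|+1)^2$ rounds. In each round, player II selects a part for which $N_s$ is still infinite, as Lemma~\ref{lem:cut} allows. For this new $D$, she takes an $n\in N_s(D)$ not yet used in the stage and picks a point of $D\cap A_{s^\frown n}$. When the stage ends, $N_s(D)$ is nonempty, so $D$ is dense below some $t\supsetneq s$. The next stage starts with $t$.

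The outcome $X$ therefore satisfies $d_X(s)\ge(|s|+1)^2$ for arbitrarily long nodes $s$. A selector at a node $t$ has at most one point in $A_s$ once $|s|>|t|$. So if $X$ were covered by $r$ generators, we would have $d_X(s)\le r(|s|+1)$ for all sufficiently long $s$. Hence $X\notin\mathcal{PC}$.
\end{proof}

\begin{prop}[{\cite[Proposition 1.7]{pg}}]\label{prop:tall}
The family $\mathcal{PC}$ is an ideal, and it is $F_\sigma$ and tall.
\end{prop}
\begin{proof}
Singletons are selectors, and the preceding proof produces a set outside $\mathcal{PC}$. Thus $\mathcal{PC}$ is an ideal.

The thin sets form a hereditary family. This family is compact, because a set that is not thin has a finite subset that is not thin. The same is true of the selectors at any fixed node. For any finite list $\mathcal C_1,\dots,\mathcal C_r$ of these countably many families, $\{X_1\cup\dots\cup X_r:X_i\in\mathcal C_i\}$ is compact, being a continuous image of $\prod_i\mathcal C_i$. The union of these sets over all lists is $\mathcal{PC}$, which is therefore $F_\sigma$.

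Now let $X$ be infinite. If some $d_X(s)$ is infinite, then $X$ contains an infinite selector at $s$. If not, the pigeonhole principle gives $b\in\omega^\omega$ with $X\cap A_{b\upharpoonright k}$ infinite for all $k$. Pick distinct points $x_i\in X\cap A_{b\upharpoonright(i+1)}$. Those with $i\ge k$ share a block of level $k+1$, so $\{x_i:i\in\omega\}$ meets at most $k+1$ blocks of that level. It is thus an infinite thin subset of $X$.
\end{proof}

This completes the proof of the main theorem. Arguments based on category also occur in other games of this kind; see \cite[Section 7.3]{leach}, where everywhere nonmeager sets serve as the invariant in a Borel cut-and-choose game.

The same strategy handles the variants considered in \cite{pg}. For $f:\omega\to\omega\setminus\{0\}$, let $\mathcal{PC}(f)$ be generated by the selectors and the sets $X$ with $d_X(s)\le f(|s|+1)$ for all $s$. Put $q(s)=(|s|+1)f(|s|+1)$.

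\begin{prop}\label{prop:variants}
Let $T\subseteq\omega^{<\omega}$ be a nonempty tree in which each node $s$ has at least $q(s)2^{q(s)}$ children. If $E\subseteq\omega$ meets $A_s$ for all $s\in T$, then player II wins $G_1(\mathcal{PC}(f))$ with $E$ as the initial piece.
\end{prop}
\begin{proof}
Let all nodes in Definition~\ref{def:dense} range over $T$. Then $E$ is dense below $\emptyset$, and the proof of Lemma~\ref{lem:cut} is unchanged. Play as in Theorem~\ref{thm:main}, spending $q(s)$ rounds at $s$ and always selecting a part with $|N_s|$ as large as possible.

The stage starts with $|N_s(D)|\ge q(s)2^{q(s)}$. By the lemma, $|N_s(D)|\ge q(s)2^{q(s)-j}\ge q(s)$ after $j\le q(s)$ cuts. Hence an unused index is available in every round, and a next node is available at the end. The outcome $X$ has $d_X(s)\ge q(s)$ for arbitrarily long $s$. A cover by $r$ generators would give $d_X(s)\le rf(|s|+1)<q(s)$ for all sufficiently long $s$.
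\end{proof}

The strategy also wins for every smaller ideal, in particular for the ideal $\mathcal{TC}(f)\subseteq\mathcal{PC}(f)$ of \cite{pg}. In the terminology of that paper, $E$ is \emph{dominant} if it has an infinite subset $M$ such that every node of the tree $\{s:|M\cap A_s|=\omega\}$ has infinitely many children. So Proposition~\ref{prop:variants} includes the game on dominant sets used for \cite[Theorem 1.2]{pg}.

It applies to other sets as well. Take $T$ finitely branching, and form $E$ by choosing a point of $A_s$ for each $s\in T$. Then $E$ meets only finitely many blocks of each level, so it is not dominant.

\section{Ramsey Properties of the Ideals \texorpdfstring{$\mathcal{ED}_m$}{EDm}}

\begin{deff}
The relation $\omega\to(\mathcal I^+)^2_k$ means that for each $c:[\omega]^2\to k$ there is $X\in\mathcal I^+$ with $c$ constant on $[X]^2$. For $m\in\omega$, the ideal $\mathcal{ED}_m$ of \cite{pg} is generated by the selectors and the blocks of level $m+1$.
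\end{deff}

We need Ramsey's theorem \cite{ramsey}: if $H$ is infinite and $n\ge1$, every finite coloring of $[H]^n$ is constant on $[H']^n$ for some infinite $H'\subseteq H$. We also need the following test for positivity, which corresponds to \cite[Lemma 2.5]{pg}.

\begin{lema}\label{lem:positive}
Suppose that $|s|\le m$ and that there are distinct $n_1,n_2,\dots$ with $|X\cap A_{s^\frown n_k}|\ge k$ for all $k$. Then $X\notin\mathcal{ED}_m$.
\end{lema}
\begin{proof}
A selector at a node of length at most $|s|$ has at most one point in each block of level $|s|+1$. Every other generator lies inside a single block of that level. So a union of $r$ generators has at most $r$ points in $A_{s^\frown n}$ for all but finitely many $n$.
\end{proof}

In particular, $\mathcal{ED}_m$ is proper. It is $F_\sigma$ by the argument of Proposition~\ref{prop:tall}, since each $\mathcal P(A_s)$ is compact and hereditary. A thin set meets only finitely many blocks of level $m+1$, so $\mathcal{ED}_m$ contains $\mathcal{PC}$ and is tall.

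In the next proof, Ramsey's theorem makes the color of a pair of finite sequences depend only on how their entries are ordered. This is a standard device from the partition calculus of countable ordinals; see \cite{hl} for that subject. The coloring for the negative relation is taken from \cite{pg}.

\begin{teo}[{\cite[Theorem 2.1]{pg}}]
Let $m\in\omega$. Then $\omega\to(\mathcal{ED}_m^+)^2_{m+1}$ holds and $\omega\to(\mathcal{ED}_m^+)^2_{m+2}$ fails.
\end{teo}
\begin{proof}
Let $c:[\omega]^2\to m+1$ and put $L=m+2$. Identify finite subsets of $\omega$ with their increasing enumerations, and write $x<y$ if every element of $x$ is less than every element of $y$. For each $u\in[\omega]^L$, choose $p(u)\in A_u$. These points are distinct.

For $j<L$, say that a pair $u,v\in[\omega]^L$ has \emph{type $j$} if
\[
u=s\cup x,\qquad v=s\cup y,\qquad |s|=j,\qquad s<x<y.
\]
Each set of size $2L-j$ is the union of exactly one pair of type $j$. Applying Ramsey's theorem once for each $j$, we find an infinite $H$ and colors $c_0,\dots,c_{L-1}$ such that $c(\{p(u),p(v)\})=c_j$ for all pairs $u,v\subseteq H$ of type $j$. There are only $L-1$ colors, so $c_i=c_j$ for some $i<j<L$.

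Choose subsets of $H$ in the order
\[
s<t_1<x_{1,1}<t_2<x_{2,1}<x_{2,2}<t_3<x_{3,1}<x_{3,2}<x_{3,3}<\cdots,
\]
with $|s|=i$, $|t_k|=j-i$, and $|x_{k,l}|=L-j$. For $1\le l\le k$, let $u_{k,l}=s\cup t_k\cup x_{k,l}$. Two of these sets form a pair of type $j$ if they have the same $k$, and a pair of type $i$ otherwise. Hence $X=\{p(u_{k,l}):1\le l\le k<\omega\}$ is homogeneous. It has $k$ points in $A_{s^\frown\min t_k}$ for each $k$, and $|s|=i\le m$. By Lemma~\ref{lem:positive}, $X$ is positive.

For the negative relation, color a pair by the greatest $j\le m+1$ such that both points lie in one block of level $j$. A homogeneous set of color $j\le m$ is a selector at a node of length $j$. One of color $m+1$ lies in a block of level $m+1$. In both cases it belongs to $\mathcal{ED}_m$.
\end{proof}

\end{document}
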